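\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title{{\bf Higher-order Cheeger inequalities, one set at a time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph whose normalized Laplacian has $k$ small eigenvalues contains $k$ disjoint sets of small expansion. This is the higher-order Cheeger inequality of Lee, Oveis Gharan and Trevisan, who obtained expansion $O(k^2)\sqrt{\lambda_k}$ by randomly partitioning a spectral embedding.

We give a proof, under a page long, by induction on $k$. Given $k-1$ disjoint sets, we use the Borsuk--Ulam theorem and a single Cheeger sweep to produce $k$ disjoint sets whose largest expansion is greater by at most $4\sqrt{2\lambda_k}$. The resulting bound is $6(k-1)\sqrt{\lambda_k}$. In a separate section, we give a short, self-contained proof of the optimal bound $O(\sqrt{\lambda_k\log k})$, recently obtained by Li.
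\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Consider a $d$-regular graph $G=(V,E)$ on $n$ vertices with adjacency matrix $A$, and let $0=\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $I-\frac1dA$. (Regularity only shortens the definitions. Everything below is proved for weighted graphs, in the notation of Section~\ref{sec:prelim}.) The {\em expansion} of a non-empty set $S\subseteq V$ and the {\em $k$-way expansion constant} of $G$ are
$$
\phi_G(S)=\frac{|E(S,\overline S)|}{d\,|S|}\qquad\text{and}\qquad
\rho_G(k)=\min_{S_1,\ldots,S_k}\ \max_i\ \phi_G(S_i)\,,
$$
where $S_1,\ldots,S_k$ range over disjoint, non-empty subsets of $V$. The set $V$ shows that $\rho_G(1)=0$, and the discrete Cheeger inequality \cite{AM85,Alo86,SJ89} reads
\begin{equation}\label{eq:cheeger}
\frac{\lambda_2}{2}\le\rho_G(2)\le\sqrt{2\lambda_2}\,.
\end{equation}

\medskip\noindent{\bf The higher-order inequality.}
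Settling a conjecture of Miclo \cite{Mic08}, Lee, Oveis Gharan and Trevisan \cite[Theorem 1.1]{LOT14} proved that for every $k$,
\begin{equation}\label{eq:LOT}
\frac{\lambda_k}{2}\le\rho_G(k)\le O(k^2)\sqrt{\lambda_k}\,.
\end{equation}
Our purpose is to give a simple proof of \eqref{eq:LOT}. We obtain it in a stronger form, suited to induction.

\begin{theorem}\label{thm:main}
For every weighted graph $G$ on $n$ vertices and every $2\le k\le n$,
\begin{equation}\label{eq:main}
\frac{\lambda_k}{2}\le\rho_G(k)\le\rho_G(k-1)+4\sqrt{2\lambda_k}\,.
\end{equation}
Consequently, $\rho_G(k)\le6(k-1)\sqrt{\lambda_k}$.
\end{theorem}

The proof is complete at the end of Section~\ref{sec:main}. Apart from the variational description of eigenvalues, the only result it quotes is the Borsuk--Ulam theorem.

\medskip\noindent{\bf Earlier proofs.}
The argument of \cite{LOT14} maps $V$ into $\R^k$ using $k$ eigenfunctions, shows that the mass of this map is spread over many directions, partitions the directions at random, merges the cells into $k$ groups of comparable mass, and rounds each group. Combined with dimension reduction, it also gives $\rho_G(k)\le O(\sqrt{\lambda_{2k}\log k})$. Louis, Raghavendra, Tetali and Vempala \cite{LRTV12} independently proved this bound with a larger constant in place of $2$.

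Lau \cite[Theorem 7.17]{Lau} presents the bound $\rho_G(k)\le O(\log^{3/2}k)\sqrt{\lambda_k}$. The proof enlarges a family of sets over $O(\log k)$ rounds, each costing $O(\sqrt{\lambda_k\log k})$, and works with {\em cores}, which are sets having no subset of smaller expansion. (We rely on the account of this manuscript in \cite{Li26}.) Thus the plan of growing a family at an additive cost has appeared before.

Another close predecessor is the work of Oveis Gharan and Trevisan \cite{OT14}. Improving on Tanaka \cite{Tan12}, they use a gap between consecutive values of $\rho_G$ to partition $V$ into fewer than $k$ pieces of inner conductance $\Omega(\rho_G(k)/k^2)$. They do not present this as a proof of \eqref{eq:LOT}, but one obtains a proof by applying \eqref{eq:cheeger} in each piece, with the degrees preserved as in \cite{SZZ26}. That route needs one local search to trim the sets into expanders, a second to attach the remaining vertices, and a proof that the pieces are still expanders. We share their starting point: in the presence of a gap, no member of an optimal family contains two disjoint sets of small expansion.

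Our proof of Theorem~\ref{thm:main} uses no embedding, randomness, cores or expander decomposition. It takes the given $k-1$ sets as they are.

\medskip\noindent{\bf The optimal dependence on $k$.}
Li \cite{Li26} recently proved the following bound, which is tight for the noisy hypercubes of \cite{LOT14}.

\begin{theorem}[Li]\label{thm:sharp}
For every weighted graph $G$ on $n$ vertices and every $2\le k\le n$, we have $\rho_G(k)\le O(\sqrt{\lambda_k\log k})$.
\end{theorem}

Li's proof combines dimension reduction, random ball partitions, cut improvement, an adaptively chosen chain of projections, and a maximal inequality of Rademacher--Menshov type. Section~\ref{sec:sharp}, which is not needed for Theorem~\ref{thm:main}, gives a shorter proof. Along the way it derives $\rho_G(k)\le O(\log k)\sqrt{\lambda_k}$ from \eqref{eq:cheeger} and linear algebra. This is a second proof of \eqref{eq:LOT}, somewhat longer than the first but free of topology.

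\subsection{Overview of the proof}

Suppose that we have $k-1$ disjoint sets $S_i$ of small expansion, and call a set {\em good} if its expansion is not much larger than theirs. If some $S_i$ contains two disjoint good sets, we are done.

\medskip\noindent{\bf Choosing a cut.}
Otherwise, we look for a new set $T$ of expansion $O(\sqrt{\lambda_k})$ that contains no good subset of any $S_i$. Each $S_i$ imposes one equation on the function that we sweep to find $T$. The equations are not linear, but they are odd, so $k-1$ of them have a common non-zero solution in the span of $k$ eigenfunctions.

\medskip\noindent{\bf Resolving the overlaps.}
If $S_i\setminus T$ is good, then $S_i$ gives up its overlap with $T$. If not, then $T$ divides $S_i$ into two parts, neither of them good, and so $T$ must cut many edges inside $S_i$. Since $T$ cuts few edges in all, the sets of this second kind are small compared to $T$, and we can afford to delete them from $T$.

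\section{Preliminaries}\label{sec:prelim}

A weighted graph $G=(V,E,w)$ is finite and undirected, has positive edge weights, and may have loops. The weight $w(v)$ of a vertex is the total weight of the edges at $v$, a loop being counted once, and is assumed to be positive. Put $w(S)=\sum_{v\in S}w(v)$. For disjoint sets $A$ and $B$, let $w(A,B)$ be the total weight of the edges between them. We write
$$
\partial(S)=w(S,\overline S)\qquad\text{and}\qquad\phi_G(S)=\partial(S)/w(S)\,,
$$
with $\phi_G(\emptyset)=\infty$, and we define $\rho_G(k)$ as before. Finally, $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

\subsection{Eigenvalues and Rayleigh quotients}\label{sec:eigen}

Equip $\R^V$ with the inner product $\langle f,g\rangle_w=\sum_vw(v)f(v)g(v)$, and set
$$
\cE_G(f)=\sum_{u\sim v}w(u,v)\,(f(u)-f(v))^2,\qquad\cR_G(f)=\cE_G(f)/\|f\|_w^2\,,
$$
where the sum counts each non-loop edge once. The eigenvalues $\lambda_k=\lambda_k(G)$ of the normalized Laplacian are those of the form $\cE_G$ with respect to this inner product. Thus $\lambda_k$ is the minimum, over $k$-dimensional subspaces $W\subseteq\R^V$, of $\max_{0\ne f\in W}\cR_G(f)$. The minimum is attained by the span $W_k$ of the first $k$ orthonormal eigenfunctions $f_1,\ldots,f_k$.

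The left-hand side of \eqref{eq:main} follows in the usual way. If $S_1,\ldots,S_k$ attain $\rho_G(k)$ and $f=\sum_ia_i\1_{S_i}$, then, because an edge meets at most two of the sets,
$$
\cE_G(f)\le2\sum_ia_i^2\,\partial(S_i)\le2\rho_G(k)\,\|f\|_w^2\,.
$$
These functions form a $k$-dimensional space, so $\lambda_k\le2\rho_G(k)$.

\subsection{The Cheeger sweep}

We include the standard rounding step behind \eqref{eq:cheeger}. For $g\ne0$, let $T_t=\{v:g(v)^2>t\}$. Then $\int_0^\infty w(T_t)\,dt=\|g\|_w^2$. Since $\sum_{u\sim v}w(u,v)(g(u)+g(v))^2\le2\|g\|_w^2$, Cauchy--Schwarz gives
\begin{equation}\label{eq:coarea}
\int_0^\infty\partial(T_t)\,dt=\sum_{u\sim v}w(u,v)\,|g(u)^2-g(v)^2|\le\sqrt{2\cR_G(g)}\,\|g\|_w^2\,.
\end{equation}

\begin{lemma}\label{lem:sweep}
For every $f\ne0$, one of $\{f>0\}$ and $\{f<0\}$ contains a set $T$ with $\phi_G(T)\le\sqrt{2\cR_G(f)}$.
\end{lemma}

\begin{proof}
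We have $\cE_G(f_+)+\cE_G(f_-)\le\cE_G(f)$ and $\|f_+\|_w^2+\|f_-\|_w^2=\|f\|_w^2$, so some non-zero $g\in\{f_+,f_-\}$ has $\cR_G(g)\le\cR_G(f)$. By \eqref{eq:coarea}, one of its non-empty level sets $T_t$ is as required.
\end{proof}

\subsection{The Borsuk--Ulam theorem}

We use this classical theorem in its textbook form \cite[Theorem 2.1.1]{Mat03}.

\begin{theorem}[Borsuk--Ulam]\label{thm:BU}
If $m$ is a continuous map from the unit sphere of a $k$-dimensional Euclidean space to $\R^{k-1}$, then $m(x)=m(-x)$ for some $x$.
\end{theorem}

Our application resembles the short proofs of Kneser's conjecture \cite{Bar78,Gre02}. A consequence of Theorem~\ref{thm:BU}, the ham sandwich theorem, has been used before to bound the eigenvalues of a domain through the Cheeger constants of pieces covering it; see Funano \cite{Fun16}.

\section{Adding one set}\label{sec:main}

Fix $2\le k\le n$ and any $\e>\sqrt{2\lambda_k}$. Let $\rho=\rho_G(k-1)$, and let $S_1,\ldots,S_{k-1}$ be disjoint sets with $\phi_G(S_i)\le\rho$. Call a set $A$ {\em good} if $\phi_G(A)\le\rho+4\e$. Good sets are non-empty, and each $S_i$ is good. We seek $k$ disjoint good sets.

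\begin{lemma}[Choosing a cut]\label{lem:choose}
If no $S_i$ contains two disjoint good sets, then there is a set $T$ with $\phi_G(T)\le\e$ such that none of the sets $S_i\cap T$ is good.
\end{lemma}

\begin{proof}
For $i=1,\ldots,k-1$, define a continuous function on $W_k$ by
$$
m_i(f)=\max_{\text{good }A\subseteq S_i}\ \min_{v\in A}f(v)\,.
$$
Thus $m_i(f)>0$ exactly when $S_i\cap\{f>0\}$ contains a good set. By Theorem~\ref{thm:BU}, some non-zero $f\in W_k$ has $m_i(f)=m_i(-f)$ for all $i$. This common value cannot be positive, since $S_i$ would then contain two disjoint good sets. Hence neither $S_i\cap\{f>0\}$ nor $S_i\cap\{f<0\}$ contains a good set. As $\cR_G(f)\le\lambda_k$, Lemma~\ref{lem:sweep} supplies $T$.
\end{proof}

\begin{lemma}[Resolving the overlaps]\label{lem:resolve}
If $\phi_G(T)\le\e$ and none of the sets $S_i\cap T$ is good, then there are $k$ disjoint good sets.
\end{lemma}

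\begin{proof}
Let $I=\{i:S_i\setminus T\text{ is not good}\}$ and $U=\bigcup_{i\in I}S_i$. The $k$ sets
$$
S_i\quad(i\in I),\qquad S_i\setminus T\quad(i\notin I),\qquad T\setminus U
$$
are disjoint, and we need only show that the last one is good.

A set $A$ that is not good, empty or otherwise, has $\partial(A)\ge(\rho+4\e)\,w(A)$. So for $i\in I$,
$$
(\rho+4\e)\,w(S_i)\le\partial(S_i\cap T)+\partial(S_i\setminus T)=\partial(S_i)+2\,w(S_i\cap T,\,S_i\setminus T)\,.
$$
Use $\partial(S_i)\le\rho\,w(S_i)$ and sum over $i\in I$. The edges in the last term are cut by $T$, and each lies inside only one $S_i$, so
$$
4\e\,w(U)\le2\,\partial(T)\le2\e\,w(T)\,.
$$
Therefore $w(U)\le\frac12w(T)\le w(T\setminus U)$, and in particular $T\setminus U\ne\emptyset$. An edge leaving $T\setminus U$ either leaves $T$ or enters some $S_i$ with $i\in I$. Hence
\[
\partial(T\setminus U)\le\e\,w(T)+\rho\,w(U)\le(2\e+\rho)\,w(T\setminus U)\,.\qedhere
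\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some $S_i$ contains two disjoint good sets, replace it by those two. Otherwise, apply Lemmas~\ref{lem:choose} and~\ref{lem:resolve}. In both cases $\rho_G(k)\le\rho+4\e$, and letting $\e$ decrease to $\sqrt{2\lambda_k}$ gives the upper bound in \eqref{eq:main}. The lower bound was proved in Section~\ref{sec:eigen}. Finally, $\rho_G(1)=0$ yields $\rho_G(k)\le4\sum_{j=2}^k\sqrt{2\lambda_j}\le6(k-1)\sqrt{\lambda_k}$.
\end{proof}

\section{Sharper dependence on \texorpdfstring{$k$}{k}}\label{sec:sharp}

We now turn to Theorem~\ref{thm:sharp}. To keep the losses from accumulating, we arrange for each new set to have about half the expansion allowed for the old ones. This leaves room to split it repeatedly.

\subsection{Cores}

For non-empty $S\subseteq V$, let $G_S$ be the subgraph induced on $S$, with loops added so that each vertex keeps its weight. Thus $\phi_{G_S}(A)=w(A,S\setminus A)/w(A)$. Following Lau \cite{Lau}, call $S$ a {\em core} if $\phi_G(A)\ge\phi_G(S)$ for all $A\subseteq S$. Every non-empty set contains a core of no larger expansion, namely any subset of least expansion. Part (i) below is \cite[Lemma 7.18]{Lau}, and an estimate like (ii) is used in \cite{Li26}.

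\begin{lemma}\label{lem:core}
Let $S$ be a core. Then
\begin{enumerate}
\item[(i)] $\phi_G(A)\le\phi_G(S)+2\phi_{G_S}(A)$ for every non-empty $A\subseteq S$, and
\item[(ii)] $\partial(T\setminus S)\le\partial(T)+\phi_G(S)\,w(T\cap S)$ for every $T\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\subseteq S$ we have $\partial(S\setminus A)\ge\phi_G(S)\,w(S\setminus A)$, and so
$$
w(A,\overline S)-w(A,S\setminus A)=\partial(S)-\partial(S\setminus A)\le\phi_G(S)\,w(A)\,.
$$
Adding $2w(A,S\setminus A)$ to both sides gives (i). For (ii), take $A=T\cap S$. When $A$ is deleted from $T$, the edges between $A$ and $S\setminus A$ cease to be cut, and every newly cut edge joins $A$ to $\overline S$.
\end{proof}

Given $G$ and $k$, fix $\lambda>\lambda_k(G)$, and let $N(S)$ be the number of eigenvalues of $G_S$ that are at most $3\lambda$. Counts of local eigenvalues also appear in \cite{Li26}.

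\begin{lemma}\label{lem:outside}
Let $\tau\ge0$, and let $S_1,\ldots,S_m$ be disjoint cores with $\phi_G(S_i)\le\tau$ and $\sum_iN(S_i)<k$. Then some set $T$ disjoint from all of them has $\phi_G(T)\le\tau/2+3\sqrt\lambda$.
\end{lemma}

\begin{proof}
By counting dimensions, there is an $f\in W_k$ with $\|f\|_w=1$ whose restriction to each $S_i$ is orthogonal to the first $N(S_i)$ eigenfunctions of $G_{S_i}$. With $U=\bigcup_iS_i$,
$$
3\lambda\,\|f\1_U\|_w^2\le\sum_i\cE_{G_{S_i}}(f|_{S_i})\le\cE_G(f)\le\lambda\,,
$$
so $\|f\1_U\|_w^2\le\frac13$. Let $T_t=\{f^2>t\}$. Applying Lemma~\ref{lem:core}(ii) once for each $S_i$ gives $\partial(T_t\setminus U)\le\partial(T_t)+\tau\,w(T_t\cap U)$. Hence, by \eqref{eq:coarea},
$$
\int_0^\infty\partial(T_t\setminus U)\,dt\le\sqrt{2\lambda}+\frac\tau3\,,\qquad\text{while}\qquad\int_0^\infty w(T_t\setminus U)\,dt\ge\frac23\,.
$$
One of the sets $T_t\setminus U$ is therefore as required.
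\end{proof}

\subsection{From a few sets to exactly \texorpdfstring{$k$}{k}}

Let $C(k)$ be the best constant such that $\rho_G(j)\le C(k)\sqrt{\lambda_j}$ for all weighted graphs $G$ and all $j\le\min(k,|V|)$. It is non-decreasing in $k$, and $C(1)=0$.

\begin{lemma}\label{lem:boost}
Let $r,b\ge2$ be integers and let $a>0$. Suppose that every weighted graph $H$ on at least $r$ vertices has $b$ disjoint sets of expansion at most $a\sqrt{\lambda_r(H)}$. Then for every $k$,
$$
C(k)\le8a\lceil\log_bk\rceil+6+4\,C(r-1)\,.
$$
\end{lemma}

\begin{proof}
The right-hand side is non-decreasing in $k$, so it suffices to bound $\rho_G(k)$. Fix $\lambda>\lambda_k$, and put
$$
\ell=\lceil\log_bk\rceil,\qquad\delta=4a\sqrt\lambda,\qquad\tau=2\ell\delta+6\sqrt\lambda\,.
$$
We show that $\rho_G(k)\le\tau+4C(r-1)\sqrt\lambda$, which gives the lemma as $\lambda$ decreases to $\lambda_k$. Take a maximal (possibly empty) family of disjoint cores $S_i$ with $\phi_G(S_i)\le\tau$ and $N(S_i)<r$.

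\medskip\noindent{\bf Case I:} $\sum_iN(S_i)\ge k$.
Each graph $G_{S_i}$ has $N(S_i)$ disjoint sets of expansion at most $C(r-1)\sqrt{3\lambda}$. By Lemma~\ref{lem:core}(i), all of these have expansion at most $\tau+4C(r-1)\sqrt\lambda$ in $G$.

\medskip\noindent{\bf Case II:} $\sum_iN(S_i)<k$.
Lemma~\ref{lem:outside} gives a set $T$, disjoint from the family, with $\phi_G(T)\le\tau/2+3\sqrt\lambda=\tau-\ell\delta$. Consider any $A\subseteq T$ with $\phi_G(A)\le\tau$, and a core $S\subseteq A$ with $\phi_G(S)\le\phi_G(A)$. By maximality $N(S)\ge r$, so $\lambda_r(G_S)\le3\lambda$. The hypothesis for $H=G_S$ and Lemma~\ref{lem:core}(i) show that $A$ contains $b$ disjoint sets of expansion at most $\phi_G(A)+\delta$. Starting from $T$ and splitting every set in this way for $\ell$ rounds, we reach $b^\ell\ge k$ disjoint sets of expansion at most $\tau$.
\end{proof}

By \eqref{eq:cheeger}, which holds for weighted graphs with loops, we may take $r=b=2$ and $a=\sqrt2$.

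\begin{corollary}\label{cor:log}
For every weighted graph $G$ and $k\le|V|$, we have $\rho_G(k)\le(12\lceil\log_2k\rceil+6)\sqrt{\lambda_k}$.
\end{corollary}

\subsection{Random orthants}

To reach $\sqrt{\log k}$, it is enough to find $r^{\Omega(1)}$ sets of expansion $O(\sqrt{\lambda_r\log r})$. This is weaker than the results of \cite{LOT14,LRTV12}, and it has a short direct proof. We cut the spectral embedding by random hyperplanes, as in \cite{GW95}, and use a second moment argument in the manner of \cite{LRTV12}.

Let $X,Y$ be jointly Gaussian, each standard, with correlation $\kappa$. We need two estimates:
\begin{equation}\label{eq:gauss}
2\,\E[X_+Y_+]\ge\kappa_+\qquad\text{and}\qquad4\,\E[X_+^2Y_+^2]\le1+5|\kappa|\,.
\end{equation}
The first holds because $2\,\E[X_+Y_+]=\E[(XY)_+]$ by symmetry. For the second, recall that if $\theta$ has coefficients $\hat\theta_j$ in the orthonormal Hermite basis, then
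$$
\E[\theta(X)\theta(Y)]=\sum_{j\ge0}\hat\theta_j^2\kappa^j\le(\E\,\theta(X))^2+|\kappa|\operatorname{Var}\theta(X)\,.
$$
Apply this to $\theta(x)=2x_+^2$, which has mean $1$ and variance $5$.

\begin{lemma}\label{lem:orthants}
Let $p\ge11$ be an integer and let $r=32^p$. Every weighted graph $G$ on at least $r$ vertices has $2^{p-11}$ disjoint sets of expansion at most $70\sqrt{p\lambda_r}$.
\end{lemma}

\begin{proof}
Write $F(v)=(f_1(v),\ldots,f_r(v))=s_vx_v$, where $s_v\ge0$ and $x_v\in\R^r$ is a unit vector. Put $\kappa_{uv}=\langle x_u,x_v\rangle$ and $\mu(v)=w(v)s_v^2/r$. By orthonormality, $\mu$ is a probability measure and
\begin{equation}\label{eq:iso}
\sum_{u,v}\mu(u)\mu(v)\,\kappa_{uv}^2=\frac1{r^2}\sum_{i,j}\langle f_i,f_j\rangle_w^2=\frac1r\,.
\end{equation}
Let $g_1,\ldots,g_p$ be independent standard Gaussian vectors in $\R^r$. For $\sigma\in\{-1,1\}^p$, define
$$
\psi_\sigma(v)=2^{p/2}\,s_v\prod_{j=1}^p\langle\sigma_jg_j,x_v\rangle_+\,.
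$$
These $2^p$ functions have disjoint supports. Fix one of them, $\psi$, and note that $\E[\psi(v)^2]=s_v^2$.

The first estimate in \eqref{eq:gauss} and the inequality $1-\kappa_+^p\le p(1-\kappa)$ give
$$
\E[(\psi(u)-\psi(v))^2]\le(s_u-s_v)^2+2p\,s_us_v(1-\kappa_{uv})\le p\,\|F(u)-F(v)\|^2,
$$
so $\E[\cE_G(\psi)]\le pr\lambda_r$. Next, $M=\|\psi\|_w^2/r$ has mean $1$. By \eqref{eq:iso}, the pairs with $|\kappa_{uv}|>1/p$ have $(\mu\times\mu)$-measure at most $p^2/r$. The second estimate in \eqref{eq:gauss} therefore gives
$$
\E[M^2]\le\sum_{u,v}\mu(u)\mu(v)\,(1+5|\kappa_{uv}|)^p\le e^5+\frac{6^pp^2}{r}\le150\,.
$$
By the Paley--Zygmund inequality, $M\ge\frac12$ with probability at least $\frac1{600}$. By Markov's inequality, $\cE_G(\psi)>1200\,pr\lambda_r$ with probability at most $\frac1{1200}$. Hence, for some outcome, at least $2^p/1200$ of the functions $\psi_\sigma$ are non-zero and satisfy $\cR_G(\psi_\sigma)\le2400\,p\lambda_r$. Apply Lemma~\ref{lem:sweep} to each of them.
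\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $p\ge22$, Lemma~\ref{lem:orthants} lets us apply Lemma~\ref{lem:boost} with $r=32^p$, $b=2^{p-11}$, $a=70\sqrt p$ and $k=r^{100}$. Since $b\ge2^{p/2}$, we have $\log_bk\le1000$, and so
$$
C(32^{100p})\le O(\sqrt p)+4\,C(32^p)\,.
$$
The numbers $c_p=C(32^p)/\sqrt p$ are finite by Corollary~\ref{cor:log}, and they satisfy $c_{100p}\le O(1)+\frac25c_p$. They are therefore bounded along the sequence $p=22\cdot100^j$, $j\ge0$. Given $k\ge2$, the first $p$ in this sequence with $32^p\ge k$ is $O(\log k)$. Thus $C(k)\le c_p\sqrt p=O(\sqrt{\log k})$.
\end{proof}

\section{Conclusion}

The proof in Section~\ref{sec:main} is existential, whereas that of \cite{LOT14} comes with an algorithm. Their method also gives two further results that we have not addressed: bounds independent of $k$, in terms of $\lambda_{2k}$, for graphs excluding a minor, and $k$ disjointly supported functions with Rayleigh quotients $k^{O(1)}\lambda_k$.

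The second of these suggests a question. Let $\Lambda_k$ be the least possible value of $\max_i\cR_G(\psi_i)$ over disjointly supported, non-zero functions $\psi_1,\ldots,\psi_k$. Is it true that $\sqrt{\Lambda_k}\le\sqrt{\Lambda_{k-1}}+O(\sqrt{\lambda_k})$?

\begin{thebibliography}{LRTV12}

\bibitem[Alo86]{Alo86}
N.~Alon. Eigenvalues and expanders. {\em Combinatorica}, 6:83--96, 1986.

\bibitem[AM85]{AM85}
N.~Alon and V.~D. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. {\em J. Combin. Theory Ser. B}, 38:73--88, 1985.

\bibitem[B\'ar78]{Bar78}
I.~B\'ar\'any. A short proof of Kneser's conjecture. {\em J. Combin. Theory Ser. A}, 25:325--326, 1978.

\bibitem[Fun16]{Fun16}
K.~Funano. Applications of the `ham sandwich theorem' to eigenvalues of the Laplacian. arXiv:1609.05549, 2016.

\bibitem[GW95]{GW95}
M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. {\em J. ACM}, 42:1115--1145, 1995.

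\bibitem[Gre02]{Gre02}
J.~E. Greene. A new short proof of Kneser's conjecture. {\em Amer. Math. Monthly}, 109:918--920, 2002.

\bibitem[Lau]{Lau}
L.~C. Lau. Book manuscript on spectral graph theory, Section 7.7. Cited as described in \cite{Li26}.

\bibitem[LOT14]{LOT14}
J.~R. Lee, S.~Oveis Gharan, and L.~Trevisan. Multi-way spectral partitioning and higher-order Cheeger inequalities. {\em J. ACM}, 61(6), 2014. arXiv:1111.1055.

\bibitem[Li26]{Li26}
Y.~Li. A sharp higher-order Cheeger inequality. arXiv:2609.35369, 2026.

\bibitem[LRTV12]{LRTV12}
A.~Louis, P.~Raghavendra, P.~Tetali, and S.~Vempala. Many sparse cuts via higher eigenvalues. In {\em STOC}, 2012. arXiv:1111.0965.

\bibitem[Mat03]{Mat03}
J.~Matou\v{s}ek. {\em Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem[Mic08]{Mic08}
L.~Miclo. On eigenfunctions of Markov processes on trees. {\em Probab. Theory Related Fields}, 142:561--594, 2008.

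\bibitem[OT14]{OT14}
S.~Oveis Gharan and L.~Trevisan. Partitioning into expanders. In {\em SODA}, 2014. arXiv:1309.3223.

\bibitem[SJ89]{SJ89}
A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. {\em Inform. and Comput.}, 82:93--133, 1989.

\bibitem[SZZ26]{SZZ26}
H.~Sun, Y.~Zhang, and Y.~Zhou. Faster cluster decomposition with stronger bi-criteria guarantee. arXiv:2611.06008, 2026.

\bibitem[Tan12]{Tan12}
M.~Tanaka. Multi-way expansion constants and partitions of a graph. Preprint, 2012.

\end{thebibliography}

\end{document}
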